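\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\OO}{{\cal O}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\DD}{{\cal D}}
\newcommand{\LL}{{\cal L}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\Remark}{\medskip\noindent{\em Remark}}
\title{Spectral asymptotics near Diophantine tori\\ by a commutator method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorems of Hitrik, Sj\"ostrand and V\~u Ng\d{o}c on the eigenvalues attached to Diophantine tori, for non-selfadjoint perturbations of size $\eps$ of selfadjoint analytic semiclassical operators in dimension 2. Instead of deforming phase space and changing the Hilbert space, we conjugate by a bounded invertible operator, controlled by a convergent series of commutators. When $\eps=\OO(h^\delta)$, one conjugation and one multiplier estimate suffice. Repeating the conjugation gives the case when $\eps$ is independent of $h$.
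\end{abstract}

\section{Introduction and statement of main results}

A Diophantine invariant torus of a selfadjoint semiclassical operator carries quasimodes to all orders \cite{CdV,Po}, but in dimension two these seldom account for all the eigenvalues in an interval. Melin and Sj\"ostrand \cite{MeSj} found that non-selfadjoint analytic operators can behave better: a Bohr--Sommerfeld rule may give every eigenvalue in a complex domain. Small perturbations of selfadjoint operators with a periodic flow were studied in \cite{HiSj}. Hitrik, Sj\"ostrand and V\~u Ng\d{o}c \cite{HSV} then treated flows which merely have some Diophantine tori; see also the survey \cite{Hi}. Our aim is to simplify the proof of their two main theorems. We know of no proof of them other than the original one.

We first recall the setting. Let $M$ be $\R^2$ or a compact analytic surface with an analytic density. On $\R^2$, $P_\eps$ is the Weyl quantization of a symbol which is holomorphic and $\OO(m)$ in a tube around $\R^4$, for an order function $m\ge1$. On a compact surface, $P_\eps$ is an $h$-differential operator of order $m$ whose coefficients are holomorphic and bounded near each point. The symbol, or the coefficients, depend smoothly on $\eps$ and have asymptotic expansions in powers of $h$ in these spaces. We assume that $P_0$ is formally selfadjoint, and that the principal symbol $p+i\eps q+\OO(\eps^2)$ is elliptic at infinity, that is, bounded below in modulus there by $m/C$, respectively $\av\xi^m/C$. The domain $\DD$ of $P_\eps$ is the Sobolev space associated with $m$. For small $h$, $\eps$ and $z$, the operator $P_\eps-z$ is Fredholm of index zero, and the spectrum near $0$ is discrete.

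Suppose that $dp\ne0$ on $p^{-1}(0)$, and that this surface contains disjoint analytic invariant Lagrangian tori $\Lambda_1,\dots,\Lambda_L$. Each has analytic coordinates $x\in\T^2=\R^2/2\pi\Z^2$ in which $H_p=a\cdot\partial_x$, where $a=a_j$ satisfies
\begin{equation}\label{dio}
|a\cdot k|\ge |k|^{-N_0}/C,\qquad 0\ne k\in\Z^2 .
\end{equation}
The hypotheses are expressed in the classical Birkhoff coordinates $(x,\xi)$ near $\Lambda_j$. These are given by $\kappa_j=\exp(H_{f_j})\circ\kappa_j^0$, where $\kappa_j^0$ is an analytic canonical transformation taking $\Lambda_j$ to the zero section of $T^*\T^2$, and the real function $f_j\in C_0^\infty$, $f_j=\OO(\xi^2)$, is chosen so that
\[
p=p_j(\xi)+\OO(\xi^\infty),\qquad p_j'(0)=a .
\]
We write $\av f_j(\xi)$, or $\av f$, for the mean value in $x$, and assume that for all $j$,
\begin{equation}\label{indep}
\av q_j(0)=F,\qquad dp_j(0)\text{ and }d\,\Re\av q_j(0)\text{ are linearly independent.}
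\end{equation}
Fix $0\le K\in C_0^\infty(\R)$ with integral 1, and put $\av q_{T,K}=\int K(-t)\,q\circ\exp(tTH_p)\,dt$. Let $\Lambda^\mu$ be the part of $p^{-1}(0)$ where $|\xi_1|<\mu$ in one of the charts. The global assumption is that for some $N_1,N_2$ and a sequence $\mu\to0$,
\begin{equation}\label{H}
|\Re(\av q_{T,K}-F)|\ge\mu^{N_2}\quad\text{on }p^{-1}(0)\setminus\Lambda^\mu,\qquad T=\mu^{-N_1}.
\end{equation}
This follows from the global dynamical assumption of \cite{HSV}, which also prescribes the signs.

Let $S_j\in\R^2$ and $k_j\in\Z^2$ be the actions and Maslov indices of the coordinate cycles of $\Lambda_j$. Fix $0<\gamma\le1/4$, and set
\[
\xi_{j,k}=h\Bigl(k-\frac{k_j}4\Bigr)-\frac{S_j}{2\pi}\quad(k\in\Z^2),\qquad
\lambda=\max(\eps,h),\qquad\rho=\lambda^\gamma,
\]
\[
R(\rho)=\{z;\ |\Re z|\le\rho,\ |\Im z-\eps\Re F|\le\eps\rho\}.
\]
We say that the eigenvalues in $R(\rho)$ are \emph{given by} a family of numbers if the following holds for every $N$, once $h$ is small. Some eigenvalues, repeated with algebraic multiplicity, can be matched one-to-one with some of the numbers, with errors at most $h^N$, leaving no member of either family in $R(\rho)$ unmatched.

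\begin{theo}\label{T1}
Assume \eqref{dio}, \eqref{indep} and \eqref{H}. There are symbols $Z_j(\xi,\eps;h)\sim\sum_{n\ge0}h^nZ_{j,n}(\xi,\eps)$, smooth near $(\xi,\eps)=0$ and real for $\eps=0$, with
\[
Z_{j,0}=p_j(\xi)+i\eps\av q_j(\xi)+\OO(\eps^2),
\]
which have the following property. If $h^{K_0}\le\eps=\OO(h^\delta)$ for some fixed $K_0,\delta>0$, the eigenvalues of $P_\eps$ in $R(\rho)$ are given by $Z_j(\xi_{j,k},\eps;h)$, where $1\le j\le L$ and $\xi_{j,k}$ lies in a small fixed neighborhood of $0$.
\end{theo}

\begin{theo}\label{T2}
Make the same assumptions. Let $C_1$ be large, and let $h\le\eps\le\eps_0$, with $\eps_0>0$ small and independent of $h$. There are functions $\widetilde Z_{j,n}(\xi,\eps)$, holomorphic and $\OO_n(1)$ in the complex $\eps/C$-neighborhood of the real ball $|\xi|\le C_1\rho$, and equal to $Z_{j,n}+\OO(\eps^\infty)$ on that ball, such that the eigenvalues of $P_\eps$ in $R(\rho)$ are given by the asymptotic sums
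\[
\sum_{n\ge0}h^n\widetilde Z_{j,n}(\xi_{j,k},\eps),\qquad 1\le j\le L,\quad|\xi_{j,k}|\le C_1\rho .
\]
\end{theo}

Taking $\gamma\le\delta$ in Theorem \ref{T1} gives Theorem 1.1 of \cite{HSV}. For Theorem 1.2 of \cite{HSV}, take $\gamma=1/\widetilde N$, and let the function called $p_j+i\eps q_j$ there be the Taylor polynomial of $Z_{j,0}$ of degree $N-1$. Our range of $\eps$ is larger than the original $\eps>h^{1/3-\delta}$, and the bound $\OO_n(1)$ improves on $\OO(\eps^{-2(n-1)_+-n/\widetilde N})$.

\Remark. In \cite{HSV} the coefficients are said to be holomorphic for $\xi=\OO(\eps^{1/\widetilde N})$. We prove this in a complex neighborhood of the real ball of that radius, and we do not claim it in the whole complex ball. The argument of \cite{HSV}, like ours, inverts $(p'(\xi)+i\eps q'(\xi))\cdot\partial_x$, and this is in general impossible in the complex ball. For $p=a_1\xi_1+\xi_2+\xi_1^2/2$ and $q=\xi_1$, the vector field is real when $\Im\xi_1=-\eps$, and resonant at a dense set of such points. The description of the eigenvalues involves only real $\xi$.

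\medskip
The proof in \cite{HSV} uses complex deformations of $T^*M$, the associated weighted FBI spaces, complex Fourier integral operators, and a global Grushin problem. We use none of these. The main observation is that a smooth weight, truncated at frequency $\lambda^{-1/3}$, changes negligibly and becomes analytic enough for a Lie series to converge in operator norm. A single conjugation then produces both the global weight and the full normal form. Two further steps are shortened. The weight comes from a convexity argument, which replaces the analysis of long time averages at successive scales. The localization to the tori comes from one multiplier.

Several ideas are borrowed. The closest precedent for our conjugation is the analytic Egorov lemma of Arnaiz and Rivi\`ere \cite{AR} on $\R^d$; see also \cite{BGP}. The commutator norms are in the spirit of Nelson \cite{Ne}, and our quantization is a version of the Weyl functional calculus \cite{An}. Weights obtained by averaging come from \cite{Sj}. Gluing them to a local weight, and using the tori to separate the energy surface, come from \cite{HSV}, where the latter idea is traced to Shnirelman. The formal normal form is as in \cite{CdV,Po,HSV}. Section 6 uses the elliptic Hamilton--Jacobi equation of \cite{MeSj,HSV} and Moser's analytic smoothing \cite{Mo}.

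We take for granted the smooth semiclassical calculus, including elliptic estimates, the sharp G\aa rding inequality and Egorov's theorem, also for symbols that lose $h^{-\gamma}$ with each derivative; see \cite{Zw} and \cite[Section 3]{DG}. We also use the following standard facts.
\begin{itemize}
\item[(A)] A compact analytic manifold embeds analytically in a Euclidean space \cite{Mor}.
\item[(B)] The real transformation $\kappa_j^0$ is quantized by a microlocally unitary Fourier integral operator $U_j^0$. It maps $L^2(M)$ to the space of Floquet periodic functions with orthonormal basis $e_{j,k}=(2\pi)^{-1}e^{ix\cdot\xi_{j,k}/h}$. Conjugation by $U_j^0$ preserves the property that all terms of a symbol are holomorphic in a fixed complex neighborhood of the torus \cite[Theorem 2.4 and Section 3]{HiSj}.
\item[(C)] (Two constants theorem.) There is $\vartheta>0$ such that a Banach space valued holomorphic function on $|\tau|<2$, bounded by $1$ there and by $\eta\le 1$ on $[-1,1]$, is bounded by $\eta^\vartheta$ at $\tau=i$.
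\end{itemize}

The paper is organized as follows. Section 2 constructs the weight, and section 3 proves the commutator estimate. In section 4 we obtain the normal form. Theorem \ref{T1} is proved in section 5, and Theorem \ref{T2} in section 6.

\section{The global weight}

\begin{lemma}\label{coh}
If $f$ is smooth near $\Lambda_j$, there is a smooth $g$, real when $f$ is real, with $H_pg=f-\av f+\OO(\xi^\infty)$.
\end{lemma}
\begin{proof}
Modulo flat terms, $H_p=a\cdot\partial_x+(p_j'(\xi)-a)\cdot\partial_x$. By \eqref{dio}, the first term is invertible on smooth functions of mean zero. The second preserves such functions and raises the order of vanishing at $\xi=0$. We solve order by order in $\xi$ and apply Borel's lemma.
\end{proof}

\begin{prop}\label{weight}
There is $G\in C_0^\infty(T^*M;{\bf C})$ such that $q-H_pG=\av q_j(\xi)+\OO(\xi^\infty)$ near each $\Lambda_j$, and such that $\ell:=\Re(q-H_pG-F)$ does not vanish on $p^{-1}(0)\setminus\bigcup\Lambda_j$.
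\end{prop}
\begin{proof}
Let $G_0$ be given near the tori by Lemma \ref{coh} with $f=q$, and put $\ell_j(\xi)=\Re(\av q_j(\xi)-F)$. Near $\Lambda_j$, the energy surface is parametrized by $(x,\xi_1)$, with $\xi_2$ a function of $\xi_1$ up to a flat error. On it, by \eqref{indep},
\[
\ell^0:=\Re(q-H_pG_0-F)=\ell_j(\xi)+\OO(\xi^\infty)=c_j\xi_1+\OO(\xi_1^2),\qquad c_j\ne0.
\]
Take $\mu$ and $T$ as in \eqref{H}, and put $w=\Re(\av q_{T,K}-F)$. The function
\[
G_T=-\int K(-t)\int_0^{tT}q\circ\exp(t'H_p)\,dt'\,dt
\]
is $\OO(T)$ and satisfies $q-H_pG_T=\av q_{T,K}$. Let $\chi=\chi(\xi_1/\mu)\in[0,1]$ equal 1 for $|\xi_1|\le\mu$ and 0 for $|\xi_1|\ge2\mu$. Set $G=\chi G_0+(1-\chi)G_T$ near $p^{-1}(0)$. Since $H_p\xi_1=\OO(\xi^\infty)$, we get on $p^{-1}(0)$
\begin{equation}\label{convex}
\ell=\chi\ell^0+(1-\chi)w+\Re(G_T-G_0)H_p\chi=\chi\ell^0+(1-\chi)w+\OO(\mu^\infty).
\end{equation}
Only the shells $\mu\le\pm\xi_1\le2\mu$ need attention. Each is connected, so $w$ has a constant sign on it by \eqref{H}. For $\xi=\OO(\mu)$ and $t=\OO(T)$, Hamilton's equations give $\exp(tH_p)(x,\xi)=(x+tp_j'(\xi),\xi)+\OO(\mu^\infty)$. Hence the mean of $w$ in $x$ over $\xi_1=\pm\mu$ is $\pm c_j\mu+\OO(\mu^2)$, and $w$ has the sign of $\ell^0$. Thus \eqref{convex} gives $|\ell|\ge\min(\mu/C,\mu^{N_2})-\OO(\mu^\infty)$ on the shells. It remains to fix $\mu$ small.
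\end{proof}

Since $dp$ and $d\ell$ are independent along the tori, it follows that near $p^{-1}(0)$,
\begin{equation}\label{transv}
|p|+|\ell|\ge\dist\bigl(\,\cdot\,,\textstyle\bigcup\Lambda_j\bigr)/C .
\end{equation}

\section{Conjugation by exponential weights}

We choose symmetric first order operators $Y_1,\dots,Y_d$ with analytic coefficients, whose principal symbols $y_i$ embed $T^*M$ properly in $\R^d$. On $\R^2$, take $x_i$ and $hD_{x_i}$. In the compact case, take the components $\iota_i$ of an embedding given by (A), and the symmetric parts of the vector fields $\frac hi\nabla\iota_i$, for the induced metric. Then $\LL=1+\sum Y_i^2$ is elliptic, and we put $H^t=\LL^{-t/2}L^2$. Fix an integer $m_0\ge1$ such that $H^{m_0}\subset\DD$ and $P_\eps=\OO(1):H^t\to H^{t-m_0}$ for all $t$.

Let $\Delta_iB=h^{-1}[Y_i,B]$, and let $\Delta^I$ denote a product of $|I|$ such derivations. Using the operator norm in $L^2$, set
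\[
\|B\|_s=\sum_{n\ge0}\frac{s^n}{n!}\max_{|I|=n}\|\Delta^IB\| .
\]
By Leibniz' rule, the series of a product is majorized termwise by the product of the series, so this is a Banach algebra norm. By convexity in $s$,
\begin{equation}\label{cauchy}
\|\Delta_iB\|_{s'}\le\|B\|_s/(s-s'),\qquad s'<s .
\end{equation}
We call $B$ \emph{analytic of order $n$} if, for every $t$, the same series formed with the norms $H^t\to H^{t-n}$ is bounded uniformly in $h,\eps$ for some $s>0$. This property is preserved by the $\Delta_i$, and by products, under which the orders add.

\begin{lemma}
The operators $Y_i$, $P_\eps$, $\LL$, $\LL^{-1}$ are analytic of orders $1$, $m_0$, $2$, $-2$.
\end{lemma}
\begin{proof}
On $\R^2$, $\Delta_i$ differentiates the Weyl symbol. In the compact case it preserves the order of a differential operator, and acts on its coefficients as a first order system with bounded holomorphic coefficients. For the first three operators, Cauchy's inequalities on $n$ nested domains therefore give the bound $C^{n+1}n!$ when $|I|=n$. Let $\Phi$ and $\Psi$ be the series of $\LL^{-1}$ and $\LL$. The identities $\Delta^I(\LL\LL^{-1})=0$ show that $\Phi$ is majorized termwise by $1+(\Psi-\Psi(0))\Phi$. Hence $\Phi\le2$ for small $s$.
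\end{proof}

Put $Y_0=1$, and define
\[
X_i=\LL^{-m_0}Y_i\LL^{-m_0}\quad(0\le i\le d),\qquad E_k=X_0e^{ik\cdot X}X_0\quad(k\in\Z^{d+1}).
\]
The $X_i$ are bounded, selfadjoint and analytic. A \emph{weight of scale $s$} is a sum $A=\sum_{|k|\le1/s}c_kE_k$. We write $|A|=\sum|c_k|$ and $\ad_AB=\frac ih[A,B]$. Since $A$ maps $L^2$ into $\DD$, the operator $e^{iA/h}$ is an isomorphism of both spaces. Conjugation by it preserves eigenvalues and their multiplicities.

\begin{prop}\label{lie}
There are $s_0,C>0$, independent of $h$ and $\eps$, with the following property. If $s\le s_0$, $\|Q-P_\eps\|_s\le1$, and $A_1,\dots,A_n$ are weights of scale $s$, $n\ge1$, then
\begin{equation}\label{multi}
\|\ad_{A_1}\cdots\ad_{A_n}Q\|_{s/2}\le n!\,(C/s^2)^n|A_1|\cdots|A_n| .
\end{equation}
In particular, if $A$ has scale $s$ and $|A|\le s^2/2C$, then
\begin{equation}\label{series}
e^{iA/h}Qe^{-iA/h}-Q=\sum_{n\ge1}\frac1{n!}\ad_A^nQ ,
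\end{equation}
and the norm $\|\cdot\|_{s/2}$ of this sum is at most $2C|A|/s^2$.
\end{prop}
\begin{proof}
We have $[\LL^{-1},B]=-h\LL^{-1}\sum_j(Y_j\Delta_jB+(\Delta_jB)Y_j)\LL^{-1}$. Hence $h^{-1}[X_i,B]$ is a finite sum of terms $W(\Delta_jB)W'$, where $W,W'$ are fixed analytic operators of non-positive orders, adding up to at most $-4m_0$. With \eqref{cauchy}, this gives for $s''<s'\le s_0$
\[
\|h^{-1}[X_i,B]\|_{s''}\le C\|B\|_{s'}/(s'-s''),\qquad\|h^{-1}[X_i,P_\eps]\|_{s_0}\le C .
\]
Next let $V=tk\cdot X$, with $0\le t\le1$. Since $V$ is selfadjoint,
\[
\|1+iV/n\|_s=\|1+iV/n\|+(\|V\|_s-\|V\|)/n\le1+\OO(n^{-2})+Cs|k|/n .
\]
Taking $n$th powers and letting $n\to\infty$, we get $\|e^{iV}\|_s\le e^{Cs|k|}$, which is $\OO(1)$ for $|k|\le1/s$. Now use
\[
[e^{ik\cdot X},B]=i\int_0^1e^{itk\cdot X}[k\cdot X,B]e^{i(1-t)k\cdot X}\,dt .
\]
For a weight $A$ of scale $s$ and $s''<s'\le s$, we obtain
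\[
\|\ad_AB\|_{s''}\le\frac{C|A|}{s(s'-s'')}\|B\|_{s'},\qquad\|\ad_AP_\eps\|_s\le\frac{C|A|}s .
\]
Applying this $n$ times with $s'-s''=s/2n$, and using $n^n\le e^nn!$, proves \eqref{multi}. The identity \eqref{series} holds for each fixed $h$ between operators $\DD\to L^2$.
\end{proof}

Every smooth function can be quantized by means of the $E_k$. Fix a relatively compact neighborhood ${\cal U}$ of $p^{-1}(0)\cup{\rm supp}\,G$.

\begin{lemma}\label{quant}
There are linear forms $c_k$ on $C_0^\infty({\cal U})$, satisfying
\begin{equation}\label{decay}
\sum\av k^n|c_k(g)|\le C_n\|g\|_{C^{n+d+2}},
\end{equation}
such that $\Op(g)=\sum c_k(g)E_k$ is a classical pseudodifferential operator with principal symbol $g$. It is microlocalized in a fixed compact set, and selfadjoint when $g$ is real.
\end{lemma}
\begin{proof}
The principal symbols $\omega_i=y_i\av y^{-4m_0}$ of the $X_i$, with $y_0=1$, embed $T^*M$ as a closed submanifold of the half space $\omega_0>0$, lying in $[-1,1]^{d+1}$. Using a tubular neighborhood, extend $g/\omega_0^2$ linearly to a smooth function $\widetilde g$ with compact support in $(-\pi,\pi)^{d+1}\cap\{\omega_0>0\}$. Let $c_k(g)$ be its Fourier coefficients. Then \eqref{decay} holds, and $E_k^*=E_{-k}$ gives the last assertion.

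Solving $\partial_tW=i(k\cdot X)W$, $W(0)=1$, in powers of $h$ gives at $t=1$ a symbol
\begin{equation}\label{expk}
e^{ik\cdot\omega}(1+h\pi_1+h^2\pi_2+\cdots),
\end{equation}
where each $\pi_n$ is a polynomial in $k$ with symbols as coefficients. By Duhamel's formula and unitarity, the first $N$ terms represent $e^{ik\cdot X}$ with an error $\OO(h^N\av k^{C_N})$ in norm. Summing over $k$ gives the expansion of $\Op(g)$. Its terms are combinations of derivatives of $\widetilde g$ evaluated at $\omega$, so they are supported in a fixed compact set. Its remainders have the form $X_0\OO(h^N)X_0$, and so stay $\OO(h^N)$ after composition with $P_\eps$ on either side.
\end{proof}

\section{The normal form}

From now on $h^{K_0}\le\eps\le\eps_0$, where $K_0\ge1$ and $\eps_0$ is small depending on $K_0$ and $\gamma$. Errors $\OO(h^\infty)$, $\OO(\lambda^\infty)$ or $\OO(\rho^\infty)$ are then all $\OO(\eps^\infty)$. The operator $U_j=e^{-if_j^w/h}U_j^0$ quantizes $\kappa_j$. We write $\sigma_j(B)$ for the full Weyl symbol of $U_jBU_j^*$ near $\xi=0$.

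Consider a formal series $g=\sum_{n+m\ge1}\eps^nh^mg_{nm}$, with $g_{nm}\in C_0^\infty({\cal U})$. Since $\ad_{\Op(g)}$ raises the total degree in $(\eps,h)$,
\begin{equation}\label{formal}
\sum_{N\ge0}\frac1{N!}\ad_{\Op(g)}^NP_\eps
\end{equation}
is a well defined formal series. In its symbol near $\Lambda_j$, the coefficient of $\eps^nh^m$ is $f_{nm}-H_pg_{nm}$, where $f_{nm}$ depends only on the terms of $g$ of lower degree. We have $f_{10}=iq$, and we choose $g_{10}=iG$. By Lemma \ref{coh}, we can choose the other $g_{nm}$ successively so that
\[
f_{nm}-H_pg_{nm}=\av{f_{nm}}_j(\xi)+\OO(\xi^\infty)\quad\text{near each }\Lambda_j .
\]
If the earlier $g_{0m'}$ are real, they give a formally selfadjoint series at $\eps=0$. So $f_{0m}$ is real, and we take $g_{0m}$ real.

We now take Borel sums, smooth in $(\eps,h)$. Let $g$ be a sum of the series above, real for $\eps=0$. Let $Z_j$ be a sum of $p_j+\sum\eps^nh^m\av{f_{nm}}_j$, real for $\eps=0$; it has the form stated in Theorem \ref{T1}. Let $Q^0$ be a sum of \eqref{formal}, formally selfadjoint for $\eps=0$, with $Q^0-P_\eps$ compactly microlocalized. Then
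\begin{equation}\label{nf}
\sigma_j(Q^0)=Z_j(\xi,\eps;h)+\OO((\xi,\eps,h)^\infty).
\end{equation}
Moreover $Q^0=Q_R+i\eps Q_I$, with $Q_R$ and $Q_I$ formally selfadjoint. On compact sets their symbols are $p+\OO(\lambda)$ and $\Re F+\ell+\OO(\lambda)$.

The operator $Q^0$ is only a formal conjugate of $P_\eps$. The next result supplies a true one.

\begin{prop}\label{conj}
Let $s=\lambda^{1/3}$ and $A_0=\sum_{|k|\le1/s}c_k(g)E_k$. Then $Q_1=e^{iA_0/h}P_\eps e^{-iA_0/h}$ satisfies $\|Q_1-Q^0\|=\OO(\eps^\infty)$.
\end{prop}
\begin{proof}
We have $|A_0|=\OO(\lambda)$, so by \eqref{multi} the terms with $n\ge N$ in \eqref{series} add up to $\OO(\lambda^{N/3})$. The same estimate shows that
\[
\|\ad_{E_{k_1}}\cdots\ad_{E_{k_n}}P_\eps\|\le C_n\max_i\av{k_i}^{2n}.
\]
By \eqref{decay}, replacing $A_0$ by $\Op(g)$ in the terms with $n<N$ therefore costs $\OO(s^\infty)$. What remains is a partial sum of \eqref{formal}, which equals $Q^0+\OO(\lambda^N)$.
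\end{proof}

\section{The spectral problem for $\eps=\OO(h^\delta)$}

Let ${\cal I}$ be the set of $(j,k)$ with $|\xi_{j,k}|\le C_1\rho$. It has $\OO(h^{-2})$ elements. Define $J:\ell^2({\cal I})\to L^2(M)$ by sending the basis vector of index $(j,k)$ to $U_j^*e_{j,k}$. Let $\mathsf Z$ be the diagonal matrix with entries $Z_j(\xi_{j,k},\eps;h)$. The error in \eqref{nf} is $\OO(\eps^\infty)$ where $\xi=\OO(\rho)$, so in operator norm,
\begin{equation}\label{qm}
J^*J=1+\OO(h^\infty),\quad Q^0J=J\mathsf Z+\OO(\eps^\infty),\quad J^*Q^0=\mathsf ZJ^*+\OO(\eps^\infty).
\end{equation}

\begin{prop}\label{apriori}
If $C_1$ is large enough, then for $z\in R(2\rho)$ and $u\in\DD$,
\[
\|u\|\le C\eps^{-2}\|(Q^0-z)u\|+C\|J^*u\| .
\]
\end{prop}
\begin{proof}
We use symbols that lose $\rho^{-1}$ with each derivative. The small parameter of this calculus is $h/\rho^2\le\min(h^{1/2},\rho^2)$. Put $f=(Q^0-z)u$ and $v=\chi u$, where $\chi$ quantizes a function of $p/\rho$ equal to 1 for $|p|\le6\rho$ and to 0 for $|p|\ge7\rho$. The symbol of $Q^0-z$ is elliptic at infinity, and has modulus at least $\rho$ where $|p|\ge5\rho$. The elliptic estimate gives
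\begin{equation}\label{ell}
\|u-v\|_\DD+\|(Q^0-z)v\|\le C\rho^{-1}\|f\|+\OO(h^\infty)\|u\| .
\end{equation}

We may now work microlocally in $\Sigma=\{|p|\le8\rho\}$. By \eqref{transv}, there is $C_2$ such that $|\ell|\ge4\rho$ on $\Sigma\setminus W$, where $W$ is the union of the sets $|\xi|\le C_2\rho$ around the tori. Let $\beta$ be a smooth real function with $\beta(t)={\rm sign}\,t$ for $|t|\ge1$. Choose a selfadjoint, compactly microlocalized operator $B$ such that, microlocally in $\Sigma$,
\[
B=U_j^*\beta(\ell_j(hD_x)/\rho)U_j\ \text{ for }|\xi|\le2C_2\rho,\qquad
B={\rm sign}\,\ell\ \text{ outside }W .
\]
Both prescriptions equal the same constant $\pm1$ on each component of their overlap, so they can be patched together.

We have $[B,Q_R]=\OO(\eps^\infty)$ microlocally in $\Sigma$. Indeed, $B$ is locally constant outside $W$, while near $W$ both operators are functions of $hD_x$ up to $\OO(\eps^\infty)$, by \eqref{nf}. With $\tau=\Im z/\eps$, it follows that
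\begin{equation}\label{mult}
\Im((Q^0-z)v|Bv)=\eps\,\Re(B(Q_I-\tau)v|v)+\OO(\eps^\infty)\|u\|^2 .
\end{equation}
The symbol of $B(Q_I-\tau)$ has real part at least $\rho$ on $\Sigma\setminus W$, and is $\OO(\rho)$ on $W$. Let $\Theta=\sum_jU_j^*\theta(hD_x/\rho)U_j$, where the cutoff $\theta$ equals 1 for $|\xi|\le C_2$ and is supported in $|\xi|\le2C_2$. The sharp G\aa rding inequality, whose error is $\OO(h/\rho^2)=o(\rho)$, gives
\[
\Re(B(Q_I-\tau)v|v)\ge\frac\rho2\|v\|^2-C\rho\|\Theta v\|^2-\OO(h^\infty)\|u\|^2 .
\]
Combining this with \eqref{ell} and \eqref{mult}, we get
\[
\|u\|\le C(\eps\rho^2)^{-1}\|f\|+C\|\Theta u\|+\OO(\eps^\infty)\|u\| .
\]
Finally, $\rho^2\ge\eps$, and $\|\Theta u\|\le C\|J^*u\|$ if $C_1\ge2C_2$.
\end{proof}

The following consequence will serve for both theorems.

\begin{prop}\label{count}
Let $Q$ be conjugate to $P_\eps$ by an isomorphism of $L^2$ and of $\DD$. Let $\widetilde J:\ell^2({\cal I})\to\DD$ be linear, and let $\widetilde{\mathsf Z}$ be a uniformly bounded diagonal matrix. Suppose that, in operator norm,
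\[
Q-Q^0=\OO(\eps^\infty),\qquad\widetilde J-J=\OO(\eps^\infty),\qquad Q\widetilde J-\widetilde J\widetilde{\mathsf Z}=\OO(h^\infty).
\]
Then the eigenvalues of $P_\eps$ in $R(\rho)$ are given by the entries of $\widetilde{\mathsf Z}$.
\end{prop}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the range $V$ of $\widetilde J$. Define $Q'$ by $Q'\widetilde J=\widetilde J\widetilde{\mathsf Z}$ and $Q'=Q$ on $V^\perp\cap\DD$. Then $Q-Q'$ has finite rank and norm $\OO(h^\infty)$.

Let $z\in R(2\rho)$, $u'\in V^\perp\cap\DD$, and $f=(Q-z)u'$. We have $\|J^*u'\|=\OO(\eps^\infty)\|u'\|$. Proposition \ref{apriori} gives $\|u'\|\le C\eps^{-2}\|f\|$, and the last relation in \eqref{qm} gives $\|\Pi f\|=\OO(\eps^\infty)(\|u'\|+\|f\|)$. Therefore
\begin{equation}\label{quot}
\|u'\|+\|f\|\le C\eps^{-2}\|(1-\Pi)f\| .
\end{equation}
For a general $u=\widetilde Jw+u'$ we have $(Q'-z)u=\widetilde J(\widetilde{\mathsf Z}-z)w+f$. Projecting first onto $V^\perp$ and then onto $V$, we get
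\[
\dist(z,{\rm Spec}\,\widetilde{\mathsf Z})\,\|u\|\le C\eps^{-2}\|(Q'-z)u\| .
\]
As $Q'-z$ has index zero, this is a resolvent bound. By \eqref{quot}, all generalized eigenvectors of $Q'$ with eigenvalue in $R(2\rho)$ lie in $V$. These eigenvalues are thus the entries of $\widetilde{\mathsf Z}$ in $R(2\rho)$, with their multiplicities.

Fix a large $N$, and consider the discs of radius $h^N$ centered at the entries. For small $h$ and $0\le t\le1$, the operator $Q'+t(Q-Q')$ has no spectrum in $R(2\rho)$ outside these discs, since $\eps\ge h^{K_0}$. Each component of their union has diameter $\OO(h^{N-2})$, so a component meeting $R(\rho)$ lies in the interior of $R(2\rho)$. The rank of the Riesz projection of such a component is independent of $t$. It therefore contains as many eigenvalues of $Q$ as entries of $\widetilde{\mathsf Z}$.
\end{proof}

\noindent{\em Proof of Theorem \ref{T1}:} When $\eps=\OO(h^\delta)$, every error $\OO(\eps^\infty)$ is $\OO(h^\infty)$. By Proposition \ref{conj} and \eqref{qm}, we may apply Proposition \ref{count} with $Q=Q_1$, $\widetilde J=J$ and $\widetilde{\mathsf Z}=\mathsf Z$. By \eqref{indep}, a small $\xi$ with $Z_j(\xi,\eps;h)\in R(\rho)$ satisfies $|\xi|\le C_1\rho$ if $C_1$ is large, so no index has been omitted.\hfill$\Box$

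\section{Eigenvalues for large $\eps$}

Let $h\le\eps\le\eps_0$, so that $s=\eps^{1/3}$ and $\rho=\eps^\gamma$ are independent of $h$. To apply Proposition \ref{count}, we must improve the accuracy of the quasimodes from $\OO(\eps^\infty)$ to $\OO(h^\infty)$. We shall find formal WKB solutions with a small complex phase, and remove that phase by further conjugations. All the tori are treated simultaneously, and we drop the index $j$.

\subsection{Holomorphic symbols}

Let $\Omega(r,s')$ be the complex domain where $|\Im x|<s'$ and $\xi$ is at distance less than $s'$ from the real ball of radius $r$. We say that a formal series $b=\sum h^nb_n$ is $\OO(\mu)$ on a set if every derivative of every $b_n$ is $\OO(\mu)$ there. Formal Weyl symbols compose with each other, and act on formal expressions
\[
u=e^{i(x\cdot\xi+\phi(x,\xi;h))/h},\qquad\phi=\sum h^n\phi_n ,
\]
by the usual stationary phase expansions. Here $\phi$ is periodic in $x$, and $\xi$ is a parameter. For a holomorphic formal symbol $a$, consider the equations
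\begin{equation}\label{flow}
\partial_tb=\frac ih[a,b],\qquad\partial_tu=\frac ih\,au,\qquad0\le t\le1 .
\end{equation}
In terms of coefficients, they read
\begin{gather*}
\partial_tb_n=H_{a_0}b_n+\cdots,\qquad\partial_t\phi_0=a_0(x,\xi+\partial_x\phi_0),\\
\partial_t\phi_n=(\partial_\xi a_0)(x,\xi+\partial_x\phi_0)\cdot\partial_x\phi_n+\cdots\quad(n\ge1).
\end{gather*}
The omitted terms are linear in the derivatives of $a$ and involve only earlier coefficients.

Suppose that $a$ and the initial data are $\OO(1)$ on $\Omega(r,2s')$, and that the first two derivatives of $a_0$ and $\phi_0$ are much smaller than $s'$. The characteristics then move by much less than $s'$, so the solutions exist on $\Omega(r,s')$. Gronwall's inequality, with induction on $n$ and on the number of derivatives, shows that they are $\OO(1)$, and that they change by $\OO(\mu)$ if $a=\OO(\mu)$. The constants depend only on the initial bounds and on the time integrals of the bounds for $a$. They thus remain uniform over a sequence of steps whose bounds are summable. Finally, a relation $(b-z)u=0$ is preserved, since $(b-z)u$ solves the second equation in \eqref{flow}.

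We next make the chart analytic. Regard the function $f=f_j$ in the definition of $U$ as periodic in $\xi$, and truncate its Fourier series at frequency $1/s$. On the real domain this changes $f$, and all the symbols $\sigma(B)$, by $\OO(\eps^\infty)$. Section 5 therefore holds, with the same proofs, for the new $U$, which we use from now on. The new $f$ is real on the real domain and $\OO(1)$ within distance $s$ of it, so its flow increases imaginary parts at most by a constant factor. By (B) and the transport equations above, $\sigma(P_\eps)$ and $\sigma(X_i)$ are $\OO(1)$ on $\Omega(r_0,cs)$, for some fixed $r_0,c>0$.

Let $A=\sum c_kE_k$ be a weight of scale $s'\le cs$. On $\Omega(r_0,s')$ we have $e^{ik\cdot\omega}=\OO(1)$, so by \eqref{expk}, the symbol $a=\sigma(A)$ satisfies there
\begin{equation}\label{abound}
|\partial^\alpha a_n|\le C_{\alpha,n}\sum|c_k|\av k^{|\alpha|+N(n)},\qquad N(0)=0 .
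\end{equation}
In particular $a=\sigma(A_0)$, with its coefficients $c_k$ expanded in powers of $h$, is $\OO(1)$, and $a_0=\OO(\eps)$. Let $b^1$ be the time one solution of \eqref{flow} for this $a$, starting from $\sigma(P_\eps)$. It is $\OO(1)$ on $\Omega(r_0,cs/2)$.

By Taylor's formula in $t$, the coefficient $b^1_n$ is given, up to $\OO(\eps^{N-n})$, by the first $N$ terms of the Lie series. Removing the truncation in $A_0$ costs $\OO(\eps^\infty)$. Hence $b^1=\sigma(Q^0)+\OO(\eps^\infty)$ on the real domain. Put $r=C_1\rho$ and $s_1=\eps/C$, with $C$ large. By \eqref{nf}, $b^1=Z+\OO(\eps^\infty)$ for real $x$ and $|\xi|\le r$. Taylor's formula at the nearest such point then gives
\begin{equation}\label{b1}
b^1=\av{b^1}(\xi)+\OO(\eps^\infty)\quad\text{on }\Omega(r,4s_1).
\end{equation}

\subsection{The Hamilton--Jacobi equation}

\begin{lemma}\label{wkb}
There are formal series $\phi^1=\OO(\eps^\infty)$ and $\widetilde Z(\xi)=\av{b^1}+\OO(\eps^\infty)$, holomorphic on $\Omega(r,s_1)$, such that $(b^1-\widetilde Z(\xi))e^{i(x\cdot\xi+\phi^1)/h}=0$.
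\end{lemma}
\begin{proof}
Let $V(\xi)=\partial_\xi\av{b^1_0}$. For real $\xi$ it equals $p_j'+i\eps\av q_j'+\OO(\eps^2)$, so \eqref{indep} gives $|V\cdot k|\ge\eps|k|/C'$ for $k\in\Z^2$. This persists on $\Omega(r,4s_1)$, with $2C'$ in place of $C'$, if the constant $C$ in $s_1$ is large.

We work in the Banach algebra of series $f=\sum f_k(\xi)e^{ik\cdot x}$, holomorphic on $\Omega(r,2s_1)$, with norm $\sum\sup|f_k|\,e^{2s_1|k|}$. The operator
\[
{\cal K}f=\sum_{k\ne0}\frac k{V\cdot k}f_ke^{ik\cdot x}
\]
has norm $\OO(1/\eps)$. Moreover, ${\cal K}f$ is the gradient of a periodic function, and $V\cdot{\cal K}f=f-\av f$. Write
\[
b_0^1(x,\xi+w)=\av{b^1_0}(\xi)+V\cdot w+{\cal N}(w),\qquad{\cal N}(w)=\sum{\cal N}_\alpha w^\alpha .
\]
Cauchy's inequalities give $\|{\cal N}_\alpha\|\le C\eps^{-2}s_1^{-|\alpha|}$, and \eqref{b1} gives ${\cal N}_\alpha=\OO(\eps^\infty)$ for $|\alpha|\le1$. So $w\mapsto-{\cal K}{\cal N}(w)$ is a contraction of the ball of radius $\eps^6$, and its fixed point is $\OO(\eps^\infty)$. We take $\partial_x\phi^1_0=w$ and $\widetilde Z_0=\av{b_0^1}+\av{{\cal N}(w)}$, normalizing all phases to have mean zero.

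At order $h^n$, $n\ge1$, the equation is
\[
(V+V')\cdot\partial_x\phi^1_n+f^{(n)}=\widetilde Z_n .
\]
Here $V'=\OO(\eps^\infty)$ is independent of $n$, and $f^{(n)}=\av{b^1_n}+\OO(\eps^\infty)$ is determined by the earlier phases. We solve $w_n=-{\cal K}(f^{(n)}+V'\cdot w_n)$ by a Neumann series, and take $\partial_x\phi_n^1=w_n$ and $\widetilde Z_n=\av{f^{(n)}+V'\cdot w_n}$. To estimate derivatives, we decrease the width of the domain at each order, keeping it above $3s_1/2$. This costs only powers of $\eps$.
\end{proof}

\subsection{Removing the phase}

Put $s_{\nu+1}=s_\nu^{3/2}$ for $\nu\ge1$. Suppose that $\phi^\nu$ is holomorphic on $\Omega(r,s_\nu)$, and let $\eta_\nu$ be the supremum of $|\phi_0^\nu|$ there, over all the tori. Let $\chi_\nu(\xi)$ be a cutoff equal to 1 for $|\xi|\le r+s_\nu/4$ and supported in $|\xi|<r+s_\nu/2$, with derivatives $\OO(s_\nu^{-|\alpha|})$. Regard $g_\nu=-\chi_\nu\phi^\nu_0$, summed over the tori, as a function on $T^*M$, and set
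\[
A_\nu=\sum_{|k|\le1/(2s_{\nu+1})}c_k(g_\nu)E_k,\qquad Q_{\nu+1}=e^{iA_\nu/h}Q_\nu e^{-iA_\nu/h}.
\]
Let $b^{\nu+1}$ and $\phi^{\nu+1}$ be obtained from $b^\nu$ and $\phi^\nu$ by \eqref{flow}, with $a=\sigma(A_\nu)$.

\begin{lemma}\label{iter}
If $\eps_0$ is small, every step is defined, and $\eta_\nu=\OO(s_\nu^\infty)$ uniformly in $\nu$ and $\eps$.
\end{lemma}
\begin{proof}
Write $d'=d+2$. By Cauchy's inequalities and \eqref{decay}, for every $m$,
\begin{equation}\label{ck}
\sum\av k^m|c_k(g_\nu)|\le C_m\eta_\nu s_\nu^{-m-d'}.
\end{equation}
At real points with $|\xi|\le r$, the function $a_0+\phi^\nu_0$ is, up to sign, the omitted tail of the Fourier series. Its derivatives of order $m'<m$ there are thus $\OO(\eta_\nu s_\nu^{-m-d'}s_{\nu+1}^{m-m'})$. By \eqref{abound}, its derivatives of order $m$ are $\OO(\eta_\nu s_\nu^{-m-d'})$ on $\Omega(r,2s_{\nu+1})$. Taylor's formula gives, on that domain,
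\[
|a_0+\phi_0^\nu|\le C_m\eta_\nu s_\nu^{-d'}(s_{\nu+1}/s_\nu)^m=C_m\eta_\nu s_\nu^{m/2-d'}.
\]

Put $c'=2d'+2$ and $N=2c'+2$, and assume that $\eta_\nu\le s_\nu^N$. This holds for $\nu=1$ by Lemma \ref{wkb}, and it ensures the smallness needed to solve \eqref{flow}. The gradients $\nabla a_0$ and $\partial_x\phi_0(t)$ are $\OO(\eta_\nu s_\nu^{-1-d'})$. Integrating the equation for $\phi_0$ therefore gives $\phi_0^{\nu+1}=\phi_0^\nu+a_0+\OO(\eta_\nu^2s_\nu^{-c'})$. Hence, for every $m$,
\begin{equation}\label{rec}
\eta_{\nu+1}\le C_m\eta_\nu s_\nu^m+C\eta_\nu^2s_\nu^{-c'}.
\end{equation}
Taking $m=N$, we get $\eta_{\nu+1}\le Cs_\nu s_{\nu+1}^N\le s_{\nu+1}^N$, which continues the induction.

If $\eta_\nu=\OO(s_\nu^{N'})$ uniformly for some $N'\ge N$, then \eqref{rec} and $\eta_1=\OO(s_1^\infty)$ give the same statement with the exponent $(4N'-2c')/3\ge N'+2/3$. So it holds for every exponent.
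\end{proof}

By \eqref{ck} and \eqref{abound}, both $|A_\nu|$ and $\sigma(A_\nu)$ are $\OO(s_\nu^\infty)$. We also have $\|Q_1-P_\eps\|_{s/2}=\OO(\eps^{1/3})$. Proposition \ref{lie} therefore applies at every step, and gives $\|Q_{\nu+1}-Q_\nu\|_{s_{\nu+1}}=\OO(s_\nu^\infty)$. For fixed $h$, the product of the $e^{iA_\nu/h}$ converges to an isomorphism of $L^2$ and of $\DD$. Thus $Q=\lim Q_\nu$ is conjugate to $P_\eps$, and $Q-Q^0=\OO(\eps^\infty)$.

Likewise, $b^\nu$ and $\phi^\nu$ converge in $C^\infty$, coefficient by coefficient, at real points with $|\xi|\le r_0$ and $|\xi|\le r$ respectively. The limits satisfy $b^\infty=\OO(1)$, $\phi^\infty=\OO(\eps^\infty)$ and $\phi_0^\infty=0$. Passing to the limit in the relation of Lemma \ref{wkb}, which every step preserves, we get
\begin{equation}\label{limit}
(b^\infty-\widetilde Z(\xi))\bigl(\psi\,e^{ix\cdot\xi/h}\bigr)=0,\qquad\psi=e^{i\phi^\infty/h}=1+\OO(\eps^\infty),
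\end{equation}
where $\psi(x,\xi;h)$ is now an ordinary formal amplitude.

\subsection{End of the proof}

It remains to see that $b^\infty$ really is the symbol of $Q$. Let $\chi=\chi(hD_x)$ be a fixed cutoff to $|\xi|<r_0/2$, equal to 1 near $\xi=0$.

\begin{lemma}\label{egorov}
For an asymptotic sum of $b^\infty$, we have $QU^*\chi=U^*(b^\infty)^w\chi+\OO(h^\infty)$, uniformly in $\eps$.
\end{lemma}
\begin{proof}
For all $\nu\ge0$ and $|\tau|\le2$, replace $A_\nu$ by
\[
A_\nu(\tau)=\frac{A_\nu+A_\nu^*}2+\tau\,\frac{A_\nu-A_\nu^*}{2i}.
\]
This is a weight of the same scale, satisfying the same bounds up to a factor 3. Proposition \ref{lie} and \eqref{flow} thus give $Q(\tau)$ and $b^\infty(\tau)$, holomorphic in $\tau$ and equal to $Q$ and $b^\infty$ at $\tau=i$. For each $N$, the operator
\[
\Phi_N(\tau)=Q(\tau)U^*\chi-U^*\Bigl(\sum_{n<N}h^nb_n^\infty(\tau)\Bigr)^w\chi
\]
is holomorphic in $\tau$ and uniformly bounded.

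For real $\tau$, the conjugating operator is the unitary propagator of the selfadjoint Hamiltonian equal to $-A_\nu(\tau)$ for $\nu\le t<\nu+1$. Each symbol seminorm of this Hamiltonian, and each remainder bound from Lemma \ref{quant}, has a uniformly bounded integral over $t\ge0$. The usual Egorov theorem, whose transport equations are \eqref{flow}, gives $\Phi_N(\tau)=\OO(h^N)$ on $[-1,1]$. By (C), $\Phi_N(i)=\OO(h^{\vartheta N})$, and $N$ is arbitrary.
\end{proof}

\noindent{\em Proof of Theorem \ref{T2}:} Take asymptotic sums of $\psi$ and $\widetilde Z$. Let $\widetilde J$ send the basis vector of index $(j,k)$ to $U_j^*(\psi_j(\cdot,\xi_{j,k};h)e_{j,k})$, and let $\widetilde{\mathsf Z}$ have the entries $\widetilde Z_j(\xi_{j,k})$. Since $\psi=1+\OO(\eps^\infty)$ in $C^\infty$, Schur's test in the Fourier basis gives $\widetilde J-J=\OO(\eps^\infty)$. By \eqref{limit} and Lemma \ref{egorov}, each of the $\OO(h^{-2})$ columns of $Q\widetilde J-\widetilde J\widetilde{\mathsf Z}$ is $\OO(h^\infty)$, uniformly. Proposition \ref{count} now gives the eigenvalues. The stated properties of the $\widetilde Z_{j,n}$ follow from Lemma \ref{wkb}, since $\av{b^1}$ is $\OO(1)$ in the complex domain and equals $Z+\OO(\eps^\infty)$ on the real ball.\hfill$\Box$

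\begin{thebibliography}{99}
\bibitem{An} R. F. V. Anderson, {\em The Weyl functional calculus}, J. Funct. Anal. {\bf 4} (1969), 240--267.
\bibitem{AR} V. Arnaiz and G. Rivi\`ere, {\em Semiclassical asymptotics for nonselfadjoint harmonic oscillators}, Pure Appl. Anal. {\bf 2} (2020); arXiv:1812.02022.
\bibitem{BGP} D. Bambusi, S. Graffi and T. Paul, {\em Normal forms and quantization formulae}, Comm. Math. Phys. {\bf 207} (1999), 173--195.
\bibitem{CdV} Y. Colin de Verdi\`ere, {\em Quasi-modes sur les vari\'et\'es riemanniennes}, Invent. Math. {\bf 43} (1977), 15--52.
\bibitem{DG} S. Dyatlov and C. Guillarmou, {\em Microlocal limits of plane waves and Eisenstein functions}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 47} (2014); arXiv:1204.1305.
\bibitem{Hi} M. Hitrik, {\em Lagrangian tori and spectra for non-selfadjoint operators}, S\'eminaire \'E.D.P. 2005--2006, Expos\'e XXIV, \'Ecole Polytechnique.
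\bibitem{HiSj} M. Hitrik and J. Sj\"ostrand, {\em Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I}, Ann. Henri Poincar\'e {\bf 5} (2004), 1--73; arXiv:math/0302297.
\bibitem{HSV} M. Hitrik, J. Sj\"ostrand and S. V\~u Ng\d{o}c, {\em Diophantine tori and spectral asymptotics for non-selfadjoint operators}, Amer. J. Math. {\bf 129} (2007), 105--182. We refer to the arXiv version, math/0502032.
\bibitem{MeSj} A. Melin and J. Sj\"ostrand, {\em Bohr--Sommerfeld quantization condition for non-selfadjoint operators in dimension 2}, Ast\'erisque {\bf 284} (2003), 181--244.
\bibitem{Mor} C. B. Morrey, {\em The analytic embedding of abstract real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 159--201.
\bibitem{Mo} J. Moser, {\em A rapidly convergent iteration method and non-linear partial differential equations I, II}, Ann. Scuola Norm. Sup. Pisa {\bf 20} (1966).
\bibitem{Ne} E. Nelson, {\em Analytic vectors}, Ann. of Math. {\bf 70} (1959), 572--615.
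\bibitem{Po} G. Popov, {\em Invariant tori, effective stability, and quasimodes with exponentially small error terms II}, Ann. Henri Poincar\'e {\bf 1} (2000), 249--279.
\bibitem{Sj} J. Sj\"ostrand, {\em Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 573--611.
\bibitem{Zw} M. Zworski, {\em Semiclassical analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
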